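# Degenerate fibers of birational transformations in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a birational transformation in characteristic zero which preserves a fibration onto a curve and is an isomorphism between general fibers. We prove that over each invariant fiber an iterate of $f$ either fixes a prime divisor, or moves one along an infinite chain whose log discrepancies are in arithmetic progression. It follows that $\deg(f^n)$ is comparable to $n^a\lambda^n$ with $a$ an integer, as conjectured by Silverman. The main tool is a fixed point theorem: every dominant twisted endomorphism of a smooth projective variety with contractible Berkovich space has a non-repelling Berkovich fixed point.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero. Let $X$ be a smooth projective $k$-variety of dimension $d\ge 2$, and $\pi:X\to C$ a surjective morphism with connected fibers onto a smooth curve. Given an ample class $H$, the *degree* of a birational transformation $f$ of $X$ is $\deg(f)=f^*H\cdot H^{d-1}$. We write $u_n\asymp v_n$ when the ratio of two positive sequences is bounded away from $0$ and $\infty$.

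**Fiberwise regular transformations.** We call $f$ *fiberwise regular* if $\pi\circ f=\overline f\circ\pi$ for an automorphism $\overline f$ of $C$, and $f$ restricts to an isomorphism $\pi^{-1}(C_1)\to\pi^{-1}(\overline f(C_1))$ for some dense open set $C_1\subset C$. Examples are:

- the elements of the Jonquières group;
- projectivized linear difference systems of any rank;
- discrete Painlevé equations on Sakai's families of surfaces [Sak];
- one-parameter families of automorphisms.

A *model* is a smooth projective variety with a birational morphism to $X$ which is an isomorphism over a dense open subset of $C$. A divisor on a model is *vertical* if it is supported in finitely many fibers. A *divisorial valuation* is a positive multiple $w=c\operatorname{ord}_E$ of the order of vanishing along a prime divisor $E$ over $X$. Its *log discrepancy* is $A(w)=c(1+a(E,X))$, where $a(E,X)$ is the discrepancy. We put $(f_*w)(\varphi)=w(\varphi\circ f)$.

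**Main results.**

**Theorem 1.1.** *Let $f$ be fiberwise regular and let $b\in C$ be fixed by $\overline f$. There is an integer $m\ge1$ with the following property. For every finite set $\mathcal Z$ of vertical divisors on models of $X$, there are a divisorial valuation $w$ centered in $\pi^{-1}(b)$ and an integer $j\ge0$ such that the valuations $w_n=f^{mn}_*w$, $n\ge0$, satisfy:*

1. *$w_n(Z)=w(Z)$ for every $Z\in\mathcal Z$;*
2. *$A(w_n)=A(w)+jn$;*
3. *if $j=0$, then $w_n=w$.*

No assumption is made on the geometry of the fibers or on the entropy. For $f(x,y)=(\alpha x,xy)$ and $b=0$, the $w_n$ are monomial valuations approaching the section $y=0$, and $j=1$.

Let $t$ be a local parameter at $b$. Put
$$\operatorname{jac}_b(f)=\sup_w\frac{A(f_*w)-A(w)}{w(t)},$$
where $w$ runs over the divisorial valuations centered in $\pi^{-1}(b)$. This is the maximal vanishing order of the Jacobian of $f$ near the fiber. Theorem 1.1 gives a criterion for $f$ to specialize, in the spirit of the theory of Néron models.

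**Corollary 1.2.** *If $\operatorname{jac}_b(f^n)=o(n)$, then an iterate of $f$ induces a birational transformation of a component of the fiber over $b$ in some model.*

It also determines the growth of degrees.

**Theorem 1.3.** *Let $f$ be fiberwise regular. There are an integer $a\ge0$ and an algebraic number $\lambda\ge1$ such that $\deg(f^n)\asymp n^a\lambda^n$.*

Both theorems rest on the following statement, which holds in every characteristic. The norm of the derivative is the one induced by a projective embedding (Section 2.1).

**Theorem 1.4.** *Let $F$ be a complete, non-trivially valued non-archimedean field with an isometric automorphism $\sigma$. Let $Y\subset\mathbb P^M_F$ be a smooth, geometrically integral projective variety of dimension $e\ge1$ whose Berkovich space $Y^{\rm an}$ is contractible. Let $f:Y\to Y$ be a dominant morphism acting on $F$ by $\sigma$, and put $\Lambda=\max(1,\sup\|Df\|)$. Then there is $x\in Y^{\rm an}$ such that*
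$$f(x)=x\qquad\text{and}\qquad \|Df^n(x)\|\le\Lambda^{e-1}\quad\text{for all } n\ge0 .$$

This applies in particular to endomorphisms of $\mathbb P^e$ over $\mathbf C_p$.

**Previously known results.** Our starting point is S. Zhao's study of centralizers of base-wandering Jonquières twists [Zha]. At an invariant fiber where the indeterminacy cannot be removed, he finds an infinite chain of rational curves translated by the map, together with two invariant formal sections. Theorem 1.1 and Proposition 3.6 extend the chain and the attracting section to all dimensions.

For birational maps of surfaces, Theorem 1.3 is contained in the classification of Diller and Favre [DF]. Integrality of the exponent $a$ is part of a conjecture of Silverman [Sil, Conjecture 2]; see also [Can, Question 3.2]. Hu [Hu] proved the upper bound $\deg(f^n)=O(n^{2d-2}\lambda^n)$ for all dominant rational maps, without integrality. Abboud and Xie [AX] study dynamical degrees of twisted maps.

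In dimension one, Benedetto proved that a non-archimedean rational function has a non-repelling fixed point; see [Ben], which also presents Rivera-Letelier's theory of Berkovich periodic points. Twisted maps of the line are treated by Nie and Zhao [NZ] and by Birkett [Bir]. DeMarco and Faber [DeF] construct stable models for families of rational functions.

**Comparison with other results.** The strategy of finding an invariant valuation by a fixed point theorem, and then reading degrees in its basin, comes from Favre and Jonsson [FJ]. They use the order of a tree to make the fixed point non-repelling.

In higher dimension there is no such tree. We compose $f$ with a small generic perturbation, namely the inflation map of Berkovich and Hrushovski–Loeser [Ber, HL]. We then control the derivative with the norm dual to Temkin's Kähler seminorm [Tem]. The Ax–Kochen principle for difference fields [BMS, AD] turns the resulting point into a formal arc, and hence into a divisor.

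These results fall short of Silverman's conjecture in general: regularity on the general fiber is used in an essential way. We also do not classify centralizers in higher dimension.

## 2. Valued fields

This section collects the known material that we need. In Sections 2.1 and 2.2, $F$ and $Y$ are as in Theorem 1.4.

### 2.1. Balls and inflation

A *point* of $Y$ is a morphism $z:\operatorname{Spec}L\to Y$, where $L$ is a complete valued field and the induced embedding $F\to L$ is isometric. It lies over an element $[z]\in Y^{\rm an}$. We enlarge $L$ freely.

The tangent space $T_z$ is the space of $F$-derivations of the local ring at $z$ with values in $L$. Choose a homogeneous coordinate $X_l$ of maximal absolute value at $z$, and put
$$|\partial|=\max_i|\partial(X_i/X_l)|\qquad(\partial\in T_z).$$
For $r<1$, the ball $B(z,r)\subset Y_L^{\rm an}$ is defined by $|X_i/X_l-(X_i/X_l)(z)|\le r$ for all $i$. Neither definition depends on $l$.

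A *chart* at $z$ is a choice $y=(y_1,\dots,y_e)$ among the $X_i/X_l$ such that $dy:T_z\to L^e$ is an isometry. A Plücker coordinate of $T_z$ of maximal absolute value gives a chart.

Since $Y$ is smooth and $Y^{\rm an}$ is compact, the implicit function theorem applies uniformly. Thus there is $r_0>0$ such that, for every $z$, every chart $y$ at $z$ and every $r\le r_0$:

- $y$ is a chart at all points of $B(z,r)$;
- $y-y(z)$ identifies $B(z,r)$ with the closed polydisc of radius $r$.

Let $r<r_0$. Adjoin variables $t_1,\dots,t_e$ to $L$, with the Gauss norm of radius $r$, and complete. The *generic point* of $B(z,r)$ is the point $z'$ of the ball with $y(z')=y(z)+t$. It is the Shilov point of the ball, so $\iota_r[z]:=[z']$ depends only on $[z]$. It is a valuation of the function field $F(Y)$.

Let $P$ be a polynomial in the $X_i/X_l$ with coefficients of absolute value at most $1$. In terms of Hasse derivatives with respect to $y$,
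$$|P(\iota_rx)|=\max_\alpha|D^\alpha P(x)|\,r^{|\alpha|},\qquad |D^\alpha P(x)|\le r_0^{-|\alpha|}.$$
The loci where a given choice of $(l,y)$ is allowed form a finite closed cover of $Y^{\rm an}$. Hence $\iota_r$ is continuous, and it converges uniformly to the identity as $r\to0$.

Let $f$ be as in Theorem 1.4. Then $f(z)=f\circ z$ is again a point, and $Df(z):T_z\to T_{f(z)}$ is $L$-linear. Its norm is a continuous function of $[z]$. By compactness there is $\Lambda_1\ge1$ such that, for all $z$ and all small $r$:

- $f$ maps $B(z,r)$ into $B(f(z),\Lambda_1r)$;
- the matrix of $Df$ in charts varies by at most $\Lambda_1r$ on $B(z,r)$.

### 2.2. Fixed points

**Lemma 2.1.** *Every continuous map $S:Y^{\rm an}\to Y^{\rm an}$ has a fixed point.*

*Proof.* Take finitely many functions $|P|/\max_i|X_i|^{\deg P}$, with $P$ homogeneous. By Hrushovski and Loeser [HL, Chapters 11 and 14], there is a retraction $\rho$ of $Y^{\rm an}$ onto a finite simplicial complex which preserves these functions. The complex is contractible, so $\rho\circ S$ has a fixed point $x$ in it by the Lefschetz theorem. The chosen functions then agree at $x$ and $S(x)$. Such functions separate points, and compactness of $Y^{\rm an}$ concludes. $\square$

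We shall use a theorem of Brown and Foster [BF]: *a smooth projective, geometrically rationally connected variety over $\kappa(\!(u)\!)$, with $\kappa$ algebraically closed of characteristic zero, has a contractible Berkovich space.*

### 2.3. Difference fields

**Theorem 2.2** ([BMS], [AD]). *Let $L\supset k$ be a non-trivially valued field, trivially valued on $k$, with an isometric $k$-endomorphism $\tau$. Consider a finite system of conditions*
$$P=0,\qquad P\neq0,\qquad |P|\le|Q|,\qquad |P|<|Q|,$$
*where $P$ and $Q$ are polynomials over $k$ in unknowns $\xi_i$ and their images $\tau(\xi_i)$. If the system has a solution in $L$, then it has a solution in $\kappa(\!(s)\!)$, for some algebraically closed field $\kappa\supset k$ with a $k$-automorphism $\tau$ acting on the coefficients.*

We indicate how this form follows from the references. The field $L$ embeds in an existentially closed valued field with an isometric automorphism. Such a field is $\tau$-henselian, its value group is divisible, every value is attained by a fixed element, and its residue field $\kappa$ is an existentially closed difference field. The Puiseux field $\bigcup_n\kappa(\!(s^{1/n})\!)$ has the same properties. By relative quantifier elimination [AD, Section 8], the two fields are elementarily equivalent over $k$. A solution in the Puiseux field lies in one of the $\kappa(\!(s^{1/n})\!)$.

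The next lemma is the usual Newton polygon argument.

**Lemma 2.3.** *Let $L$ be a real valued field with valuation ring $\mathcal O$ and an isometric endomorphism $\tau$. A $\tau$-semilinear map $\phi:L^d\to L^d$ with bounded powers preserves a free $\mathcal O$-submodule of rank $d$.*

*Proof.* For $v\ne0$, let $l$ be minimal such that $\phi^lv=\sum_{i<l}a_i\phi^iv$. We claim that all $|a_i|\le1$.

Otherwise $\rho=\max|a_i|^{1/(l-i)}>1$. For a twisted polynomial $\sum p_i\phi^i$, consider the largest and the smallest index at which $|p_i|\rho^i$ is maximal. Both indices are additive under products. They are distinct for $P=\phi^l-\sum a_i\phi^i$, hence for every non-zero multiple of $P$.

Write $\phi^n=Q_nP+R_n$ with $\deg R_n<l$. Since $\phi^nv=R_nv$, the coefficients of $R_n$ are bounded. So for large $n$ both indices of $Q_nP=\phi^n-R_n$ equal $n$, a contradiction.

The iterates of the basis vectors therefore generate a finitely generated $\mathcal O$-module. It is free and $\phi$-stable. $\square$

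## 3. Local analysis around a fiber

### 3.1. Non-repelling points

In this subsection we prove Theorem 1.4. Put $K=F(Y)$. If $z$ lies over a valuation of $K$, then $T_z=\operatorname{Der}_F(K,L)$, and we set
$$N_z(\partial)=\sup_{\varphi\in K^*}\frac{|\partial\varphi|}{|\varphi(z)|}\in[0,\infty].$$
Since $(Df(z)\partial)(\varphi)=\partial(f^*\varphi)$, we have
$$N_{f(z)}(Df(z)\partial)\le N_z(\partial).\tag{1}$$

**Lemma 3.1.** *Let $z$ lie over a valuation of $K$, and let $z'$ be the generic point of $B(z,r)$. Identify $T_z$ and $T_{z'}$ by a chart, over any valued field on which both points are defined. Then*
$$N_{z'}(\partial)\le N_z(\partial)\qquad\text{and}\qquad N_{z'}(\partial)\le|\partial|/r .$$

*Proof.* Let $K_1$ be the completion of $K(t_1,\dots,t_e)$ for the Gauss extension of $[z]$. The point $z'$ is the embedding $K\to K_1$ given by $\varphi\mapsto\sum D^\alpha\varphi\cdot t^\alpha$ on polynomials in the affine coordinates.

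Suppose $N_z(\partial)<\infty$. Extend $\partial$ to $K[t]$ by $\partial t_i=0$. Then $|\partial P|\le N_z(\partial)|P|$ for all $P\in K[t]$. This inequality passes to quotients, and to $K_1$ by continuity. Composing with $z'$ gives an element of $T_{z'}$ with the same values as $\partial$ on the $y_i$. This proves the first inequality.

For the second, argue in the same way with the derivation $\sum_i(\partial y_i)\,\partial/\partial t_i$ of $K[t]$. $\square$

The point of the next lemma is that its bound does not depend on the ratio between the two norms.

**Lemma 3.2.** *Let $z_0,\dots,z_n$ be $L$-points over the same valuation $x$ of $K$, and assume that $N$ is finite at $x$. Let $M_i:T_{z_i}\to T_{z_{i+1}}$ be linear maps of norm at most $\Lambda$ for $|\cdot|$ and at most $1$ for $N$. Then $M_{n-1}\cdots M_0$ has norm at most $\Lambda^{e-1}$ for $|\cdot|$.*

*Proof.* Fix $\varepsilon>0$ and let $\mathcal H$ be the completion of $(K,x)$. Two norms on a finite-dimensional $\mathcal H$-vector space have a common almost orthogonal basis [BE, Section 1]. So $\operatorname{Der}_F(K,\mathcal H)$ has a basis $\partial_1,\dots,\partial_e$ such that both norms satisfy
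$$\Big\|\sum\mu_p\partial_p\Big\|\ge(1+\varepsilon)^{-1}\max_p|\mu_p|\,\|\partial_p\|.\tag{2}$$

Each $z_i$ embeds $\mathcal H$ in $L$, and so turns $(\partial_p)$ into a basis of $T_{z_i}$. Inequality (2) remains true for $\mu_p\in L$. To see this, expand the $\mu_p$ in a basis of their $\mathcal H$-span which is arbitrarily close to orthogonal, and apply (2) to each component.

Put $c_p=|\partial_p|$ and $a_p=N(\partial_p)/c_p$, numbered so that $a_1\le\dots\le a_e$. Define
$$\beta_1=1,\qquad \beta_{p+1}=\beta_p\min(a_{p+1}/a_p,\Lambda).$$
Then $1\le\beta_p\le\Lambda^{e-1}$. Moreover $\min(\Lambda,a_q/a_p)\le\beta_q/\beta_p$ for all $p,q$. For $q\le p$ this holds because $\beta_p/\beta_q\le a_p/a_q$. For $q>p$, either $\beta_q/\beta_p=a_q/a_p$ or one of its factors equals $\Lambda$.

Write $M_i\partial_q=\sum_pm_{pq}\partial_p$. By (2) and the two hypotheses on $M_i$,
$$|m_{pq}|\,c_p/c_q\le(1+\varepsilon)\min(\Lambda,a_q/a_p)\le(1+\varepsilon)\beta_q/\beta_p .$$
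Thus every $M_i$ has norm at most $1+\varepsilon$ for the norm $\max_p|\mu_p|c_p\beta_p$. The product therefore has norm at most $(1+\varepsilon)^{n+1}\Lambda^{e-1}$ for $|\cdot|$. Let $\varepsilon$ tend to $0$. $\square$

*Proof of Theorem 1.4.* By Lemma 2.1, $\iota_r\circ f$ has a fixed point $x_r$. It is a valuation of $K$, and $N$ is finite at $x_r$ by Lemma 3.1.

Fix $n$. Choose $z_0$ over $x_r$, and let $z_{i+1}$ be the generic point of $B(f(z_i),r)$. All the $z_i$ lie over $x_r$. Let $M_i$ be $Df(z_i)$ followed by the identification of $T_{f(z_i)}$ with $T_{z_{i+1}}$ through a chart. By (1) and Lemma 3.1, the $M_i$ satisfy the hypotheses of Lemma 3.2.

For $r$ small in terms of $n$, we have $f^i(z_0)\in B(z_i,\Lambda_1^ir)$ for $i\le n$. In charts, the matrices of $Df(f^i(z_0))$ and $M_i$ then differ by $O(r)$. Hence
$$\|Df^n(x_r)\|\le\max(\Lambda^{e-1},C_nr)$$
with $C_n$ independent of $r$.

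Let $x$ be a cluster point of $x_r$ as $r\to0$. Since $\iota_r$ converges uniformly to the identity, $f(x)=x$. By continuity, $\|Df^n(x)\|\le\Lambda^{e-1}$ for every $n$. $\square$

### 3.2. The non-uniruled part

We return to Theorem 1.1. Put $R=\mathcal O_{C,b}$, with uniformizer $t$, and let $X_\eta$ be the generic fiber of $\pi$.

Let $X_\eta\dashrightarrow W$ be the maximal rationally connected fibration [Kol, IV.5]. It is smooth and proper on a dense open subset, and the function field $F_1$ of $W$ is stable under $f$. We take $W$ smooth and projective over $k(C)$. Its canonical class is pseudo-effective by [GHS] and [BDPP].

The next lemma is a numerical version of the invariance of the essential skeleton (cf. [MN] and [Nak, Chapter III]).

**Lemma 3.3.** *An iterate of $f$ fixes a divisorial valuation of $F_1/k$ lying over $b$.*

*Proof.* If $\dim W=0$, take $\operatorname{ord}_b$. Otherwise let $\mathcal W$ be a regular projective $R$-scheme with function field $F_1$, and let $G$ be an ample divisor on it. For a prime divisor $E$ over the special fiber, put
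$$o(E)=a(E,\mathcal W)+\lim_{\varepsilon\to0^+}\ \inf\{\operatorname{ord}_ED:\ D\ge0,\ D\sim_{\mathbf Q}K_{\mathcal W}+\varepsilon G\}.$$
The infimum does not decrease as $\varepsilon$ decreases, so the limit exists in $[0,\infty]$.

We claim that $o(E)$ depends only on $E$. The limit is unchanged if $G$ is replaced by another divisor which is big on the generic fiber, because a multiple of either one exceeds the other by an effective class. If $\mu:\mathcal W'\to\mathcal W$ is a birational morphism of such schemes, then $K_{\mathcal W'}-\mu^*K_{\mathcal W}$ is effective and exceptional. So passing to $\mathcal W'$ increases the infimum by exactly the amount by which it decreases the discrepancy. This proves the claim.

Consequently $f$ permutes the set $\{E:o(E)=0\}$. Its elements have discrepancy zero, so they are components of the special fiber of $\mathcal W$. The set is therefore finite.

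It is also non-empty. For rational $\varepsilon>0$ and sufficiently divisible $l$, the divisor $l(K_{\mathcal W}+\varepsilon G)$ has a section not divisible by $t$. Along some component of the special fiber, this section vanishes to order less than the multiplicity of the component. So for each $\varepsilon$ the infimum is zero for some component. By monotonicity, one component works for all $\varepsilon$. $\square$

Let $v$ be such a valuation. **Until the end of Section 3 we replace $f$ by an iterate $f^m$ which fixes $v$.**

### 3.3. An invariant formal arc

**Lemma 3.4.** *There are a real valued field $L\supset k$, trivially valued on $k$, an isometric $k$-endomorphism $\tau$ of $L$, and a point $z\in X(L)$ such that:*

1. *$z$ lies in $X_\eta$ and specializes into $\pi^{-1}(b)$;*
2. *$f(z)=\tau(z)$;*
3. *the $\tau$-semilinear map $\phi(a\otimes\omega)=\tau(a)\otimes f^*\omega$ of $z^*\Omega_{X/k}$ has bounded powers.*

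*Proof.* Let $Y_1$ be the generic fiber of $X_\eta\dashrightarrow W$. It is a smooth projective, geometrically rationally connected $F_1$-variety, and it is closed in $X_\eta\otimes_{k(C)}F_1$. The automorphism of this last scheme induced by $f$ preserves the generic point of $Y_1$. Hence $f$ acts regularly on $Y_1$.

Let $F$ be the completed maximal unramified extension of $(F_1,v)$. The action of $f$ on $F_1$ extends to an isometric automorphism of $F$. By the theorem of Brown and Foster, Theorem 1.4 applies to $Y=Y_1\otimes_{F_1}F$ and gives a fixed point $x$. If $\dim Y=0$, let $x$ be its unique point.

Let $L$ be the completed residue field of $x$, and $\tau$ the endomorphism induced by $f$. The associated point $z$ satisfies 1 and 2.

There is a $\phi$-equivariant exact sequence
$$0\to L\otimes\Omega_{F_1/k}\to z^*\Omega_{X/k}\to z^*\Omega_{Y_1/F_1}\to0 .$$
On the left, $\phi$ preserves the lattice generated by $\Omega_{\mathcal O_v/k}$. This lattice is finitely generated because $v$ is divisorial. On the right, $\phi^n$ has the norm of $Df^n(x)$, which is bounded. By the ultrametric inequality, the powers of a block triangular map are bounded when those of its diagonal blocks are. This proves 3. $\square$

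**Remark 3.5.** The value group of $L$ need not be discrete, so $z$ does not yet produce a divisor. This is the reason for using Theorem 2.2.

Choose an affine neighborhood $U\subset X$ of the specialization of $z$, with étale coordinates $y=(y_1,\dots,y_d)$, on which $t$ is an equation of $\pi^{-1}(b)$. Choose a principal open subset $V\subset U$ which contains $z$ and on which $f$ is an open immersion into $U$. Define the Jacobian matrix $J$ on $V$ by $f^*dy=J\,dy$.

**Proposition 3.6.** *There are an algebraically closed field $\kappa\supset k$ with a $k$-automorphism $\tau$, an arc $z\in U(\kappa[\![s]\!])$ with generic point in $V$, and a matrix $B\in\mathrm{GL}_d(\kappa(\!(s)\!))$ such that*
$$0<\operatorname{ord}_st(z)<\infty,\qquad f(z)=\tau(z),\qquad M:=\tau(B)^{-1}J(z)B\in\mathrm M_d(\kappa[\![s]\!]).$$
*Here $\tau$ acts on coefficients and fixes $s$.*

*Proof.* Over the field $L$ of Lemma 3.4, Lemma 2.3 gives a $\phi$-stable lattice. Write a basis of it as $B^{-1}dy$. Stability means that $\tau(B)^{-1}J(z)B$ has integral entries.

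All the required conditions have the form considered in Theorem 2.2, the unknowns being the coordinates of $z$ in $V$ and the entries of $B$ and $B^{-1}$. They have a solution in $L$, hence one in some $\kappa(\!(s)\!)$. $\square$

### 3.4. An infinite chain

Keep the notation of Proposition 3.6. Let $\kappa'$ be obtained from $\kappa$ by adjoining independent variables $\xi_{p,i}$, with $1\le p\le d$ and $i\ge0$. Put $\mathcal O'=\kappa'[\![s]\!]$.

Replacing $B$ by $s^NB$ does not change $M$. We do so with $N$ large, and set
$$\mathcal C_n=\{z'\in U(\mathcal O'):\ z'\equiv\tau^nz\ (\mathrm{mod}\ s),\quad y(z')=y(\tau^nz)+\tau^n(B)\xi\ \text{ with }\xi\in\mathcal O'^d\}.$$
By Hensel's lemma, $\xi$ is a coordinate on $\mathcal C_n$.

**Lemma 3.7.** *Let $\Phi\subset k(X)$ be a finite set of functions regular at the generic point of $z$. For $N$ large and all $n\ge0$:*

1. *$f(\mathcal C_n)\subset\mathcal C_{n+1}$, and in coordinates $f$ is $\xi\mapsto\tau^n(M)\xi+s\,\tau^n(Q)(\xi)$, where $Q$ is a convergent power series with coefficients in $\kappa[\![s]\!]$;*
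2. *if $\varphi\in\Phi$ and $\varphi(z)\ne0$, then $\varphi$ has constant order $\operatorname{ord}_s\varphi(z)$ on $\mathcal C_n$; if $\varphi(z)=0$, it has positive order on $\mathcal C_n$.*

*Proof.* A function regular at the generic point of $z$ has a Taylor expansion $\sum c_\alpha(y-y(z))^\alpha$, with $\operatorname{ord}_sc_\alpha\ge-c|\alpha|$ for $\alpha\ne0$ and some constant $c$. This gives 2 for $n=0$ and $N$ large.

Apply the same estimate to the coordinates of $f$. In the coordinates $\xi$, the linear part of $f$ is $M$. The terms of degree $|\alpha|\ge2$ have order at least $N(|\alpha|-1)-c'|\alpha|$, with $c'$ independent of $N$. This gives 1 for $n=0$.

The map $f$ and the functions in $\Phi$ are defined over $k$. Their expansions at $\tau^nz$ are therefore obtained by applying $\tau^n$ to the coefficients, and the same $N$ works for every $n$. $\square$

Let $z'\in\mathcal C_0$ be the arc with coordinates $\xi_p=\sum_i\xi_{p,i}s^i$. Define
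$$w(\varphi)=\operatorname{ord}_s\varphi(z')\qquad(\varphi\in k(X)^*).$$

The arc $z'$ is the generic point of an irreducible closed cylinder in the arc space of $X_\kappa$, and this cylinder does not dominate $X_\kappa$. By Ein, Lazarsfeld and Mustață [ELM], such a cylinder defines a divisorial valuation. A non-trivial restriction of a divisorial valuation to the subfield $k(X)$ is again divisorial. Thus $w$ is a divisorial valuation centered in $\pi^{-1}(b)$.

## 4. Proofs of the main results

*Proof of Theorem 1.1.* Take $m$ from Section 3.2, and continue to write $f$ for $f^m$.

Let $X'$ be a model on which all divisors of $\mathcal Z$ are defined. The arc $z$ lifts to $X'$. Choose an affine open subset of $X'$ containing the lifted arc, on which the components of these divisors have equations. Let $\Phi$ consist of these equations, generators of the coordinate ring of the open subset, $t$ and $\det J$. The equations, $t$ and $\det J$ do not vanish at the generic point of $z$, since that point lies in $X_\eta\cap V$.

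Let $w$ be the valuation of Section 3.4. Then $w_n=f^n_*w$ is the order of vanishing along the arc $f^n(z')\in\mathcal C_n$. Property 1 follows from Lemma 3.7.

Put $j=\operatorname{ord}_s\det J(z)$. Since $\tau$ preserves orders, $j=\operatorname{ord}_s\det M\ge0$. All the $w_n$ are centered in $U$, where $dy_1\wedge\dots\wedge dy_d$ generates the canonical bundle. The change of variables formula gives
$$A(w_{n+1})=A(w_n)+w_n(\det J)=A(w_n)+j,$$
which is property 2.

Suppose $j=0$. Then $M$ is invertible over $\kappa[\![s]\!]$. By Lemma 3.7, the coefficient of $s^i$ in the coordinate of $f(z')$ is $M(0)(\xi_{p,i})_p$ plus a polynomial in the $\xi_{p,l}$ with $l<i$. These coefficients are again algebraically independent over $\kappa$.

Hence $f(z')$ is a generic point of the cylinder $\mathcal C_1=\tau(\mathcal C_0)$. Since $\tau$ is the identity on $k$, it defines the same valuation of $k(X)$ as $z'$. This is property 3. $\square$

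*Proof of Corollary 1.2.* By property 2, $\operatorname{jac}_b(f^{mn})\ge jn/w(t)$. So $j=0$, and $w$ is fixed by $f^m$. Take a model on which the divisor of $w$ appears. $\square$

We now turn to degrees. Let $\mathcal N$ be the direct limit of the spaces $N^1(X')_{\mathbf R}$ over all models. Since $f$ is fiberwise regular, pull-back defines a linear automorphism $T$ of $\mathcal N$. It preserves nef classes, and $\deg(f^n)=T^nH\cdot H^{d-1}$.

Let $\mathcal P$ be the quotient of $\mathcal N$ by the vertical classes, and write $\overline D$ for the image of $D$. The space $\mathcal P$ is a quotient of $N^1(X)_{\mathbf R}$, and $T$ acts on it by an invertible rational matrix. Fix a linear section $\varsigma:\mathcal P\to N^1(X)_{\mathbf R}$.

A *marking* is a family $x=(x_c)_{c\in C}$, where $x_c$ is a divisorial valuation centered in $\pi^{-1}(c)$ which takes the value $1$ on the fiber. We require that $x_c$ be the order along the fiber for all but finitely many $c$.

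Write $D\in\mathcal N$ as $\varsigma(\overline D)+Z$, with $Z$ a vertical $\mathbf R$-divisor, and put
$$h_x(D)=\sum_{c\in C}x_c(Z).$$
By Zariski's lemma, $Z$ is unique up to the pull-back of a divisor of degree zero on $C$. So $h_x$ is a well-defined linear form.

**Lemma 4.1.** *For nef $D\in\mathcal N$, we have $D\cdot H^{d-1}\asymp\|\overline D\|+|h_x(D)|$, with constants independent of $D$.*

*Proof.* Let $X'$ be a model on which all the $x_c$ appear as components of fibers, and let $G$ be ample on $X'$. Let $D'$ be the push-forward of $D$ to $X'$. Then $\overline{D'}=\overline D$ and $h_x(D')=h_x(D)$.

The class $D'$ is pseudo-effective, so $\|D'\|\asymp D'\cdot G^{d-1}=D\cdot G^{d-1}$. Since $D$ is nef and $G,H$ are nef and big, this is comparable to $D\cdot H^{d-1}$.

By the negativity lemma, $D'$ lies in the closed cone
$$\mathcal K=\{\Delta\in N^1(X')_{\mathbf R}:\ \Delta\cdot E\cdot G^{d-2}\ge0\text{ for every component }E\text{ of a fiber}\}.$$
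By Zariski's lemma, a vertical class in $\mathcal K$ is a multiple of the class of a fiber. It therefore vanishes if $h_x$ vanishes on it. So the linear map $\Delta\mapsto(\overline\Delta,h_x(\Delta))$ has no non-trivial zero on $\mathcal K$. Compactness of the unit sphere of $\mathcal K$ concludes. $\square$

*Proof of Theorem 1.3.* We have $\deg(f^{n+1})\asymp\deg(f^n)$, because $H$ and $TH$ are big. So we may replace $f$ by an iterate.

Call $c\in C$ *bad* if its fiber is singular, or if $f$ is not an isomorphism over a neighborhood of $c$. There are finitely many bad points. Let $\Sigma$ be the union of the finite $\overline f$-orbits which contain one.

Pass to an iterate which fixes $\Sigma$ pointwise and for which Theorem 1.1 holds with $m=1$ at each point of $\Sigma$. No periodic point outside $\Sigma$ is bad for this iterate.

Choose a vertical divisor $Z_0$ representing $H-\varsigma(\overline H)$. Choose also a linear map $\Xi$ from $\mathcal P$ to vertical divisors such that $\Xi(p)$ represents $T\varsigma(p)-\varsigma(Tp)$. Put $p_n=T^n\overline H$. By induction, $T^nH-\varsigma(p_n)$ is represented by
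$$(f^n)^*Z_0+\sum_{i=0}^{n-1}(f^i)^*\,\Xi(p_{n-1-i}).\tag{3}$$
The divisors $Z_0$ and $\Xi(p)$ are combinations of a finite set $\mathcal Z$ of vertical prime divisors on one model.

Define a marking as follows. For $c\in\Sigma$, let $x_c$ be the normalization of the valuation given by Theorem 1.1 for $\mathcal Z$. For the other smooth fibers, take the order along the fiber. At the finitely many remaining points, make any choice. Put
$$\ell_i(Z)=\sum_c(f^i_*x_c)(Z).$$

We claim that for each $Z\in\mathcal Z$, the number $\ell_i(Z)$ is independent of $i$ for large $i$. If $Z$ lies over $c$, then $\ell_i(Z)=(f^i_*x_{c_i})(Z)$, where $c_i=\overline f^{\,-i}(c)$. There are two cases.

- If $c\in\Sigma$, the claim is property 1 of Theorem 1.1.
- If $c\notin\Sigma$, then for large $i$ the point $c_i$ is neither bad nor in $\Sigma$. Hence $f_*x_{c_{i+1}}=x_{c_i}$, and the valuation $f^i_*x_{c_i}$ is eventually constant.

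So there is $i_0$ such that $\ell_i=\ell_{i_0}$ on the span of $\mathcal Z$ for all $i\ge i_0$. Put $h_n=h_x(T^nH)$ and $\ell_{-1}=0$. By (3), for $n\ge i_0$,
$$h_{n+1}-h_n=\sum_{i=0}^{i_0}(\ell_i-\ell_{i-1})\big(\Xi(T^{-i}p_n)\big).$$

The right side is a fixed linear form in $p_n$. Thus $u_n=(p_n,h_n)$ satisfies $u_{n+1}=\widetilde Tu_n$ for $n\ge i_0$. Here $\widetilde T$ is an invertible linear map whose eigenvalues are $1$ and those of $T$ on $\mathcal P$.

By Lemma 4.1, $\deg(f^n)\asymp\|u_n\|$. By the Jordan normal form, $\|u_n\|\asymp n^a\lambda^n$, where $a\ge0$ is an integer and $\lambda$ is the modulus of an eigenvalue of $\widetilde T$. In particular $\lambda$ is algebraic. Finally $\lambda\ge1$, since degrees are bounded below by a positive constant. $\square$

## References

[AD] S. Azgin, L. van den Dries, *Elementary theory of valued fields with a valuation-preserving automorphism*, J. Inst. Math. Jussieu 10 (2011).

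[AX] M. Abboud, J. Xie, *Dynamical degrees of twisted rational maps*, arXiv:2608.09275.

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013).

[BE] S. Boucksom, D. Eriksson, *Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry*, Adv. Math. 378 (2021).

[Ben] R. Benedetto, *Dynamics in one non-archimedean variable*, AMS, 2019.

[Ber] V. Berkovich, *Spectral theory and analytic geometry over non-Archimedean fields*, AMS, 1990.

[BF] M. Brown, T. Foster, *Rational connectivity and analytic contractibility*, J. Reine Angew. Math. 747 (2019).

[Bir] R. Birkett, *Skew products on the Berkovich projective line*, preprint, 2023.

[BMS] L. Bélair, A. Macintyre, T. Scanlon, *Model theory of the Frobenius on the Witt vectors*, Amer. J. Math. 129 (2007).

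[Can] S. Cantat, *Automorphisms and dynamics: a list of open problems*, Proc. ICM 2018.

[DeF] L. DeMarco, X. Faber, *Degenerations of complex dynamical systems II: analytic and algebraic stability*, Math. Ann. 365 (2016).

[DF] J. Diller, C. Favre, *Dynamics of bimeromorphic maps of surfaces*, Amer. J. Math. 123 (2001).

[ELM] L. Ein, R. Lazarsfeld, M. Mustață, *Contact loci in arc spaces*, Compos. Math. 140 (2004).

[FJ] C. Favre, M. Jonsson, *Eigenvaluations*, Ann. Sci. École Norm. Sup. 40 (2007).

[GHS] T. Graber, J. Harris, J. Starr, *Families of rationally connected varieties*, J. Amer. Math. Soc. 16 (2003).

[HL] E. Hrushovski, F. Loeser, *Non-archimedean tame topology and stably dominated types*, Ann. of Math. Studies 192, 2016.

[Hu] F. Hu, *Degree growth of rational and meromorphic self-maps*, arXiv:2610.18094.

[Kol] J. Kollár, *Rational curves on algebraic varieties*, Springer, 1996.

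[MN] M. Mustață, J. Nicaise, *Weight functions on non-Archimedean analytic spaces and the Kontsevich–Soibelman skeleton*, Algebr. Geom. 2 (2015).

[Nak] N. Nakayama, *Zariski-decomposition and abundance*, MSJ Memoirs 14, 2004.

[NZ] H. Nie, S. Zhao, *Berkovich dynamics of twisted rational maps*, preprint, 2023.

[Sak] H. Sakai, *Rational surfaces associated with affine root systems and geometry of the Painlevé equations*, Comm. Math. Phys. 220 (2001).

[Sil] J. Silverman, *Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space*, Ergodic Theory Dynam. Systems 34 (2014).

[Tem] M. Temkin, *Metrization of differential pluriforms on Berkovich analytic spaces*, in Nonarchimedean and tropical geometry, Springer, 2016.

[Zha] S. Zhao, *Centralizers of elements of infinite order in plane Cremona groups*, arXiv preprint, 2019.
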